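\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\vx}{{\bm x}}
\newcommand{\vz}{{\bm z}}
\newcommand{\vh}{{\bm h}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{A benign geometric landscape for three-dimensional\\ Fourier phase retrieval without masks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fourier phase retrieval asks for an object $\vx\in\C^N$ given the modulus of its Fourier transform. Least squares losses with a benign landscape are known when the Fourier vectors are replaced by Gaussian vectors or randomized by masks. In this paper we treat the original problem in three dimensions: one oversampled diffraction pattern, $m<8N$ measurements and no mask. We divide the squared residuals by $(I+\epsilon)^\alpha$, where $I$ is the measured intensity and $1\le\alpha<2$. For almost every object whose pattern has a zero, and for all small $\epsilon$, the only local minimizers are the object and its twin, up to a global phase, and all other critical points have a direction of negative curvature. This fails for $\alpha<1$. For Gaussian objects and $\alpha>1$, a quasi-polynomially small $\epsilon$ suffices. We also show that PhaseLift is exact for this problem, and that PhaseMax succeeds with almost every anchor. The proofs rest on one inequality: the curves on which $I$ vanishes stably determine the plane spanned by the object and its twin.
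\end{abstract}

\section{Introduction}
\subsection{Background}
Let $n\ge2$ and $N=(2n+1)^3$. An object is an array $\vx=(x_k)\in\C^N$ indexed by $k\in\{-n,\dots,n\}^3$. Its Fourier transform is $\hat x(\theta)=\sum_kx_ke^{ik\cdot\theta}$, where $\theta\in\TT=(\R/2\pi\mathbb Z)^3$. The classical phase problem is to find $\vx$ from
\begin{equation}\label{eq:data}
y_j=|\hat x(\theta_j)|,\qquad j=1,\dots,m,
\end{equation}
where the $\theta_j$ form the uniform grid with $m=(4n+1)^3<8N$ points. This is the standard model of three-dimensional coherent diffractive imaging \cite{Chapman}. The intensity $I=|\hat x|^2$ is a trigonometric polynomial of degree $2n$ in each variable, so the data determine it on all of $\TT$. We always rescale the data so that $\max I=1$.

The twin $x^\dagger_k=\overline{x_{-k}}$ has transform $\overline{\hat x}$. Hence the goal is to find a point of
\[
\cS=\{e^{i\varphi}\vx:\varphi\in\R\}\cup\{e^{i\varphi}\vx^\dagger:\varphi\in\R\}.
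\]
In dimension at least two, a generic object admits no other solution \cite{BruckSodin,Hayes}. Finding the solution is harder. Iterative methods stagnate \cite{FW}, and the problem can be severely ill conditioned \cite{BEGM}.

\subsection{Prior arts and motivation}
A convincing explanation for the success of local search is that the loss has no spurious local minimizers. Such results have been obtained by randomizing the measurements. For Gaussian vectors $\bm a_j$, Sun, Qu and Wright \cite{SQW} showed that
\begin{equation}\label{eq:plain}
\frac1m\sum_{j=1}^m\big(|\langle\bm a_j,\vz\rangle|^2-y_j^2\big)^2
\end{equation}
has a benign landscape when $m\gtrsim N\log^3N$. Cai, Huang, Li and Wang \cite{CHLW} lowered this to $m\gtrsim N\log N$ in the real case. They also reached $m\gtrsim N$ with quotient models, the first of which divides the $j$-th term by $y_j^2$ \cite{QIM}. McRae \cite{McRae} reached $m\gtrsim N$ by overparametrization.

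The results closest to \eqref{eq:data} use order $\log N$ diffraction patterns, each with its own random mask. In that model PhaseLift is exact \cite{HuangLi}, and Cai, Jin, Wu and Xia \cite{CJWX} recently obtained a benign landscape after replacing $\vz$ by a matrix with $O(\log^5N)$ columns. Without masks, the one-dimensional data can be fitted by convex or local optimization \cite{HES,LYP}, but in one dimension the data do not determine the object. This leaves the question that motivates the random models:

\medskip
\emph{Does the phase problem itself, with one pattern and no mask, have a least squares formulation with a benign landscape, or an exact convex relaxation?}
\medskip

We answer both parts affirmatively in three dimensions. To our knowledge these are the first such results for the measurements \eqref{eq:data} without a reference object or a sparsity assumption.

Our approach uses the \emph{dark set} $\Gamma=\{\theta\in\TT:I(\theta)=0\}$. In three dimensions it generically consists of curves, the dislocation lines of Nye and Berry \cite{NyeBerry}. Zeros have a long history in this subject. Complex zero sheets were used for direct reconstruction in \cite{LFB}, isolated real zeros were used against stagnation in two dimensions in \cite{WY}, and real signals were recovered from zero crossings in \cite{Curtis}. Our loss does not require the zeros to be located. It only gives more weight to frequencies of low intensity.

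\subsection{Our contributions}
Fix $\alpha\ge0$, $0<\epsilon\le1$ and an integer $M\ge40n/\sqrt\epsilon$. Let $\mathcal G\subset\TT$ be the uniform grid with $M^3$ points, and define
\begin{equation}\label{eq:loss}
F(\vz)=\frac1{M^3}\sum_{\theta\in\mathcal G}\frac{\big(|\hat z(\theta)|^2-I(\theta)\big)^2}{(I(\theta)+\epsilon)^\alpha},\qquad\vz\in\C^N.
\end{equation}
The values of $I$ on $\mathcal G$ come from trigonometric interpolation of \eqref{eq:data}. Thus $F$ is a positive definite quadratic form in the $m$ residuals $|\hat z(\theta_j)|^2-y_j^2$, with coefficients depending only on the data. For $\alpha=0$ it equals \eqref{eq:plain} with Fourier vectors. For $\alpha=1$ it is a chi-square loss, a regularized form of the first quotient model of \cite{QIM}.

We call $F$ \emph{benign} if (1) its local minimizers are exactly the points of $\cS$, and its Hessian there is positive definite in the directions normal to $\cS$; and (2) its Hessian has a negative eigenvalue at every other critical point. A \emph{Gaussian object} has entries whose real and imaginary parts are independent $\mathcal N(0,1)$ variables before rescaling.

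\begin{theorem}\label{thm:main}
Let $1\le\alpha<2$.
\begin{enumerate}
\item[(i)] The following holds for almost every $\vx\in\C^N$ and for almost every $\vx\in\R^N$. If $I$ has a zero, then there is $\epsilon_0=\epsilon_0(\vx,\alpha)>0$ such that $F$ is benign for all $\epsilon\le\epsilon_0$.
\item[(ii)] Let $\vx$ be a Gaussian object and $n\ge C$. With probability at least $1-n^{-1}$ the intensity has a zero, and for $\alpha>1$ one can take $\epsilon_0=\exp(-C(\alpha)\log^{20}n)$.
\end{enumerate}
\end{theorem}

The same mechanism makes the standard convex relaxations exact. These are PhaseMax \cite{BR,GS} and PhaseLift \cite{CSV}. For a Hermitian matrix $Z$ put $I_Z(\theta)=\sum_{k,l}Z_{kl}e^{i(k-l)\cdot\theta}$.

\begin{theorem}\label{thm:convex}
The following hold for almost every $\vx$, in $\C^N$ or in $\R^N$, whose intensity has a zero.
\begin{enumerate}
\item[(i)] The set $\mathcal K=\{\vz:|\hat z|^2\le I\text{ on }\TT\}$ is the convex hull of $\cS$. For almost every anchor $\bm u\in\C^N$, the maximizer of $\operatorname{Re}\langle\bm u,\vz\rangle$ over $\mathcal K$ is unique and lies in $\cS$.
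\item[(ii)] There is $A=A(\vx)$ with the following property. If $0\le\eta\le1$, $Z\succeq0$ and $\max_j|I_Z(\theta_j)-y_j^2|\le\eta$, then
\[
\min_{0\le t\le1}\big\|Z-t\,\vx\vx^*-(1-t)\,\vx^\dagger(\vx^\dagger)^*\big\|_F\le A\sqrt\eta.
\]
On the event of Theorem \ref{thm:main}(ii), $A\le\exp(C\log^{20}n)$.
\end{enumerate}
\end{theorem}

In particular, the noiseless PhaseLift feasible set is a segment, and minimizing a generic linear functional over it returns the object or its twin. The next result shows that neither the condition $\alpha\ge1$ nor the zero of $I$ can be dropped from Theorem \ref{thm:main}(i).

\begin{proposition}\label{prop:sharp}
Let $n\ge3$. If $0\le\alpha<1$, there is a nonempty open set of objects with $\Gamma\ne\emptyset$ for which $F$ has a local minimizer outside $\cS$ for all small $\epsilon$. For every $\alpha\ge0$ there is such an open set of objects with $\Gamma=\emptyset$.
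\end{proposition}

\begin{remark}
The landscape is stable under noise; see Corollary \ref{cor:noise}. For Gaussian objects and $\alpha>1$, polylogarithmically many correct bits per measurement suffice. Our bounds are not polynomial, however. The grid $\mathcal G$ has quasi-polynomial size for $\alpha>1$, and it is far larger for $\alpha=1$. We have not optimized the exponent $20$, and we do not know whether $\epsilon=n^{-C}$ is enough.
\end{remark}

\begin{remark}
Theorem \ref{thm:convex}(i) is false in two dimensions. There $N=(2n+1)^2$, and by the Kac--Rice formula the transform of a Gaussian object has on average $2\pi n(n+1)/3<\pi N/6$ zeros, almost surely all nondegenerate. Every $\vz$ whose transform vanishes at these points has a positive multiple in $\mathcal K$. By Markov's inequality, $\mathcal K$ has dimension at least $N/5$ with probability at least $1/3$.
\end{remark}

\subsection{Notations}
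The letters $C,c$ denote positive absolute constants that may change from line to line, and $C(\alpha)$ depends only on $\alpha$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The norm $\|\cdot\|$ is the supremum norm for functions on $\TT$ and the operator norm for matrices. The second singular value is $\sigma_2$, and $D$ denotes the Jacobian.

We write $s=(f,g)^\top$, where $f=\operatorname{Re}\hat x$ and $g=\operatorname{Im}\hat x$. When convenient we identify $\C$ with $\R^2$ and denote the real inner product by a dot. Then the functions $a\hat x+b\overline{\hat x}$ with $a,b\in\C$ are exactly the functions $Bs$ with $B\in\R^{2\times2}$. We put
\[
d(\vz)=\min_B\|\hat z-Bs\|,\qquad r=|\hat z|^2-I.
\]
Finally, $W$ is the measure with mass $M^{-3}(I(\theta)+\epsilon)^{-\alpha}$ at each $\theta\in\mathcal G$, so that $F=\int r^2\,dW$.

\subsection{Organization}
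Section \ref{sec:main} states the key inequality, splits $\C^N$ into three regions and deduces the theorems. Section \ref{sec:tech} proves the statements used there, and then treats noise and sharpness. The appendix contains the probabilistic estimates and some auxiliary facts.

\section{Proof of the main results}\label{sec:main}
Two parameters describe the object. Regard $f$ and $g$ as Laurent polynomials in $\zeta=(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})$. For $\iota\in\{\pm1\}^3$ define the polynomial map
\[
s_\iota(\zeta)=(\zeta_1\zeta_2\zeta_3)^n\,s(\zeta_1^{\iota_1},\zeta_2^{\iota_2},\zeta_3^{\iota_3})\in\C^2.
\]
Let $\gamma$ be the largest number in $[0,1]$ such that
\[
|s_\iota(\zeta)|+\sigma_2(Ds_\iota(\zeta))\ge\gamma\qquad\text{for all $\iota$ and all $\zeta$ in the closed unit polydisc.}
\]
We call $\vx$ \emph{regular} if $\gamma>0$. For $R\ge10$, we call $\vx$ \emph{$R$-dark} if every point of $\TT$ is within $\ell^\infty$-distance $R/n$ of some $\theta\in\Gamma$ with $\sigma_2(Ds(\theta))\ge n/R$. A regular object with $\Gamma\ne\emptyset$ is $R$-dark for some $R$.

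\begin{proposition}\label{prop:dark}
Let $\vx$ be regular and $R$-dark. Then for all $\vz\in\C^N$,
\begin{equation}\label{eq:dark}
d(\vz)\le\kappa\max_\Gamma|\hat z|,\qquad\text{where }\ \kappa=\exp\big(CR^7\log^6(Rn/\gamma)\big).
\end{equation}
\end{proposition}

Fix such an object, and let $1\le\alpha<2$. By Lemma \ref{lem:basic} in the appendix, there is a number $H=\kappa\,(n/\gamma)^{C(\alpha)}\ge100$, independent of $\epsilon$ and $M$, with the following properties. Put $\lambda=\int_0^1(t+\epsilon)^{-\alpha}dt$.
\begin{itemize}
\item[(P1)] $\sigma_2(Ds)\ge1/H$ on $\Gamma$, and $s(\TT)$ contains the closed disc of radius $1/H$ about $0$.
\item[(P2)] $\int I^2\,dW\le1$ and $\int I\,dW\le\int I^{\alpha/2}\,dW\le H$.
\item[(P3)] $\|p\|^2\le H\int|p|^2\,dW$ and $\|Dp\|\le H\|p\|$ for every trigonometric polynomial $p$ of degree at most $2n$ in each variable.
\item[(P4)] Every ball of radius $t\in[\sqrt\epsilon,1]$ centered on $\Gamma$ has $W$-measure at least $\lambda t^3/H$.
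\end{itemize}
Set $\tau=H^{-18/(2-\alpha)}$ and $\delta_0=\tau^2H^{-3}$. The following regions cover $\C^N$:
\begin{itemize}
\item $\cR_1=\{\vz:d(\vz)\ge\delta_0\}$,
\item $\cR_2=\{\vz:d(\vz)\le\delta_0\text{ and }\|r\|\ge\tau\}$,
\item $\cR_3=\{\vz:\|r\|\le\tau\}$.
\end{itemize}

\begin{lemma}\label{lem:R1}
If $\lambda\ge(H^3/\delta_0)^7$, then $F$ has no critical point in $\cR_1$.
\end{lemma}

\begin{lemma}\label{lem:R2}
At every critical point in $\cR_2$, the Hessian of $F$ has an eigenvalue at most $-\tau^2/H$.
\end{lemma}

\begin{lemma}\label{lem:R3}
The critical points in $\cR_3$ are the points of $\cS$. At these points the Hessian is positive definite in the directions normal to $\cS$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three lemmas, $F$ is benign whenever $\vx$ is regular and $R$-dark and
\begin{equation}\label{eq:cond}
\lambda\ge(\kappa n/\gamma)^{C(\alpha)}.
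\end{equation}
Almost every complex or real object is regular by Lemma \ref{lem:regular}. Since $\alpha\ge1$, we have $\lambda\to\infty$ as $\epsilon\to0$. This proves (i).

For a Gaussian object, Lemmas \ref{lem:regular} and \ref{lem:dense} give $\gamma\ge n^{-C}$ and $R=C\log^2n$ with probability at least $1-n^{-1}$. Then $\log\kappa\lesssim\log^{20}n$. Since $\lambda\ge\epsilon^{1-\alpha}/4$, part (ii) follows from \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We may assume that $\vx$ is regular. Take $H$ as above with $\alpha=1$.

(i) If $\vz\in\mathcal K$, then $\hat z$ vanishes on $\Gamma$, so $\vz=a\vx+b\vx^\dagger$ by \eqref{eq:dark}. By (P1) the phase of $\hat x$ takes every value. Hence $|a\hat x+b\overline{\hat x}|\le|\hat x|$ on $\TT$ if and only if $|a|+|b|\le1$. This describes the convex hull of $\cS$. The maximizer is unique and lies in $\cS$ whenever $|\langle\bm u,\vx\rangle|\ne|\langle\bm u,\vx^\dagger\rangle|$. This holds for almost every $\bm u$, because (P1) shows that $\vx$ and $\vx^\dagger$ are linearly independent.

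(ii) Parseval's identity gives $\|I_Z-I\|\le\sqrt m\,\eta$. Write $Z=\sum_{j=1}^N\vz_j\vz_j^*$. Then $\sum_j|\hat z_j|^2\le\sqrt m\,\eta$ on $\Gamma$. By \eqref{eq:dark}, each $\vz_j$ is within $H^C\sqrt\eta$ of some $\vz_j'=a_j\vx+b_j\vx^\dagger$. So $Z'=\sum_j\vz'_j(\vz'_j)^*$ satisfies $\|Z-Z'\|_F+\|I_{Z'}-I\|\le H^C\sqrt\eta$. Now
\[
I_{Z'}-I=\Big(\sum_j(|a_j|^2+|b_j|^2)-1\Big)|\hat x|^2+2\operatorname{Re}\Big(\hat x^2\sum_ja_j\overline{b_j}\Big).
\]
By (P1), the coefficients of $|\hat x|^2$ and $\hat x^2$ both have modulus at most $H^C\sqrt\eta$. Hence $Z'$ is within $H^C\sqrt\eta$ of the segment, and we can take $A=H^C$.
\end{proof}

\section{Proofs of technical results in Section \ref{sec:main}}\label{sec:tech}
The derivatives of $F$ along a direction $\vh\in\C^N$ are
\begin{equation}\label{eq:deriv}
\partial_\vh F=4\int r\,\hat z\cdot\hat h\,dW,\qquad
\partial^2_\vh F=4\int r|\hat h|^2\,dW+8\int(\hat z\cdot\hat h)^2\,dW.
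\end{equation}
At a critical point, the choice $\vh=\vz$ gives $\int|\hat z|^4dW=\int I|\hat z|^2dW$. By the Cauchy--Schwarz inequality and (P2), every critical point therefore satisfies
\begin{equation}\label{eq:radial}
\int|\hat z|^4\,dW\le1,\qquad F=-\int r|s|^2\,dW\le1.
\end{equation}
In the next three proofs we write $\hat z=Bs+\delta$ with $\|\delta\|=d(\vz)$.

\subsection{Proof of Lemma \ref{lem:R1}}
Let $\vz$ be critical. By \eqref{eq:radial} and (P3), $\|\hat z\|\le H^{1/4}$ and $\|D\hat z\|\le H^{5/4}$. Put $t=\lambda^{-1/7}$. Since $1\le\lambda\le\epsilon^{-2}$, we have $\sqrt\epsilon\le t\le1$. By (P4), each ball of radius $t$ centered on $\Gamma$ has measure at least $t^{-4}/H$. By \eqref{eq:radial}, it contains a point where $|\hat z|\le H^{1/4}t$. Thus $|\hat z|\le2H^{5/4}t$ on $\Gamma$. Now \eqref{eq:dark} gives $d(\vz)<H^3t\le\delta_0$. \qed

\subsection{Proof of Lemma \ref{lem:R2}}
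We use an approximate form of the rank deficiency argument of Burer and Monteiro \cite{BM}. Let $\vz\in\cR_2$ be critical. By (P3), $F\ge\tau^2/H$. The symmetric $2\times2$ matrix $S=\int r\,ss^\top dW$ has trace $-F$ by \eqref{eq:radial}. So it has a unit eigenvector $e$ with eigenvalue at most $-F/2$.

Testing the gradient with $\hat h=B's$ for all $B'\in\R^{2\times2}$ gives $\int r\,\hat zs^\top dW=0$. Hence, by (P2),
\[
\|BS\|=\Big\|\int r\,\delta s^\top dW\Big\|\le\delta_0\sqrt{FH}.
\]
It follows that $|Be|\le2\delta_0\sqrt{H/F}$. Since $B$ is square, there is also a unit vector $e'$ with $|B^\top e'|\le2\delta_0\sqrt{H/F}$. Then $\|e'\cdot\hat z\|\le3\delta_0\sqrt{H/F}$. Take $\hat h=(e\cdot s)e'$, so that $\|\vh\|_2\le1$. By \eqref{eq:deriv} and (P2),
\[
\tfrac14\partial_\vh^2F=e^\top Se+2\int(e'\cdot\hat z)^2(e\cdot s)^2\,dW\le-\frac F2+\frac{18\delta_0^2H^2}F\le-\frac F4.
\]
The last step uses $\delta_0H\le F/H\le F/100$. \qed

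\subsection{Proof of Lemma \ref{lem:R3}}
Let $\vz\in\cR_3$. On $\Gamma$ we have $|\hat z|^2=r$. So \eqref{eq:dark} gives $\|\delta\|\le H\sqrt\tau\le H^{-8}$. Since $\|\hat z\|\le2$, we have $\big||Bs|^2-|s|^2\big|\le\|r\|+5\|\delta\|$. By (P1),
\begin{equation}\label{eq:B}
\|B^\top B-\mathrm{Id}\|\le H^2(\|r\|+5\|\delta\|)\le\tfrac12.
\end{equation}
By (P1) and (P3), $D\hat z=B\,Ds+D\delta$ satisfies $\sigma_2(D\hat z)\ge1/(2H)$ on $\Gamma$. The gradient of $I$ vanishes on $\Gamma$, so $\nabla r=2(D\hat z)^\top\hat z$ there. Hence $|\hat z|\le H|\nabla r|\le H^2\|r\|$ on $\Gamma$. A second use of \eqref{eq:dark} gives
\begin{equation}\label{eq:delta}
\|\delta\|\le H^3\|r\|.
\end{equation}

Suppose now that $\vz$ is critical. From $s=B^{-1}(\hat z-\delta)$ we get $|s|^2=|B^{-1}\delta|^2+\hat z\cdot\hat h$, where $\hat h=(BB^\top)^{-1}(\hat z-2\delta)$. So \eqref{eq:deriv} and \eqref{eq:radial} give $F=-\int r|B^{-1}\delta|^2dW$. Moreover $-r\le\min(\|r\|,I)\le\|r\|^{1-\alpha/2}I^{\alpha/2}$. By (P2), (P3), \eqref{eq:B} and \eqref{eq:delta},
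\begin{equation}\label{eq:close}
\|r\|^2/H\le F\le2H^7\|r\|^{3-\alpha/2}\le2H^{-2}\|r\|^2.
\end{equation}
Hence $r=0$. Then $\delta=0$ and $B$ is orthogonal, which means that $\vz\in\cS$.

The points of $\cS$ are global minimizers. Since $F$ is invariant under the action of $O(2)$ on $\hat z$, it suffices to examine the Hessian at $\vx$. There $\partial^2_\vh F=8\int(s\cdot\hat h)^2dW$. If this vanishes, then $s\cdot\hat h\equiv0$ by (P3). Differentiating on $\Gamma$ gives $\hat h=0$ on $\Gamma$, so $\hat h=B's$ by \eqref{eq:dark}. By (P1) the matrix $B'$ is skew. Thus $\vh\in i\R\vx$, which is the tangent line of $\cS$. \qed

\subsection{Proof of Proposition \ref{prop:dark}}\label{sec:dark}
The dark set is the real part of a complex curve $Y$. We prove a Poincar\'e inequality on $Y$ and use it to spread the smallness of $\hat z$ from $\Gamma$ to all of $Y$. We then divide $\hat z$ by $f$ and $g$.

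The Poincar\'e inequality quantifies the classical proof, by Kodaira vanishing, that a complete intersection curve is connected. The use of the Koszul complex with weighted $L^2$ estimates goes back to H\"ormander \cite{Hormander} and Skoda \cite{Skoda}. Spectral gaps of random complex curves were studied by other methods in \cite{AG}.

\paragraph{Setting.}
Let $X=(\mathbb{CP}^1)^3$. We identify a trigonometric polynomial $q$ of degree $n$ with $(\zeta_1\zeta_2\zeta_3)^nq$, a holomorphic section of $L=\mathcal O(2n,2n,2n)$. Give $L$ the metric $h=e^{-\phi}$, where
\[
\phi=\sum_{l=1}^3\log\big[(1+|\zeta_l|^{4n-2})(1+|\zeta_l|^2)\big].
\]
Its curvature $\Omega=i\partial\db\phi$ is a K\"ahler form. These formulas are the same in the eight charts $(\zeta_1^{\pm1},\zeta_2^{\pm1},\zeta_3^{\pm1})$, whose closed unit polydiscs cover $X$. On the polydiscs of radius $1+1/n$, the derivatives of $\phi$ of any fixed order $k\ge0$ are $O(n^k)$, those of a section $q$ are $O(n^k\|q\|)$, and the eigenvalues of $\Omega$ lie between $c$ and $Cn^2$. The maximum principle gives $\sup_X|q|_h\asymp\|q\|$ and $|s|_h\le1$.

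From now on $\poly$ denotes a quantity bounded by $(n/\gamma)^C$. Let $\nabla$ be the Chern connection of $h$. Regularity gives
\begin{equation}\label{eq:trans}
|s|_h+\sigma_2(\nabla s)\ge1/\poly\quad\text{on }X.
\end{equation}
Hence $Y=\{f=g=0\}\subset X$ is a smooth compact curve. It satisfies $Y\cap\TT=\Gamma$ and $\int_Y\Omega\lesssim n^3$.

\paragraph{Step 1. A metric that magnifies a tube around $Y$.}
Let $\rho=(n/\gamma)^{-C_0}$, where $C_0$ is a large absolute constant, and let $\Lambda=\log(1/\rho)$. The exponents in $\poly$ will not depend on $\rho$. Put
\[
\psi=(1-\Lambda^{-1})\log(|s|_h^2+\rho^2),\qquad h'=he^{-\psi},\qquad\Theta=\Omega+i\partial\db\psi.
\]
Thus $\Theta$ is the curvature of $h'$. For a tangent vector $\xi$, direct computation gives
\[
|\xi|_\Theta^2=\frac{|\xi|^2_\Omega}\Lambda+\Big(1-\frac1\Lambda\Big)\left(\frac{\rho^2|\xi|_\Omega^2+|\nabla_\xi s|_h^2}{|s|_h^2+\rho^2}-\frac{|\langle\nabla_\xi s,s\rangle_h|^2}{(|s|_h^2+\rho^2)^2}\right).
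\]
So $\Theta\ge\Omega/\Lambda$ on $X$. Also $|s|_{h'}\lesssim1$ on $X$. On the tube $T=\{|s|_h<3\rho\}$ we have
\begin{equation}\label{eq:tubemetric}
h'\asymp\rho^{-2}h,\qquad|\xi|_\Theta^2\asymp|\xi|^2_\Omega+\rho^{-2}|\nabla_\xi s|_h^2.
\end{equation}

We claim that for every real Lipschitz function $G$ and every smooth closed positive $(2,2)$-form $P$,
\begin{equation}\label{eq:trace}
\int_XG^2\,\Theta\wedge P\lesssim\int_XG^2\,\Omega\wedge P+\Lambda\int_Xi\partial G\wedge\db G\wedge P.
\end{equation}
Indeed, let $\varphi=e^{\psi/\Lambda}$, so that $\varphi\asymp1$. Stokes' theorem and the Cauchy--Schwarz inequality give
\[
\int G^2\,i\partial\db\varphi\wedge P\le\int\varphi\,\big(i\partial G\wedge\db G+\Lambda^{-2}G^2\,i\partial\psi\wedge\db\psi\big)\wedge P.
\]
Substituting $i\partial\db\varphi=\varphi\,\big(\Lambda^{-1}(\Theta-\Omega)+\Lambda^{-2}i\partial\psi\wedge\db\psi\big)$ cancels the last term and proves \eqref{eq:trace}.

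\paragraph{Step 2. The Koszul forms.}
Let $\chi=\chi_0(|s|_h^2/\rho^2)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. On $X\setminus Y$ define, in any holomorphic frame,
\[
u_1=\frac{\bar f}{|f|^2+|g|^2},\qquad u_2=\frac{\bar g}{|f|^2+|g|^2},\qquad\omega=u_1\db u_2-u_2\db u_1.
\]
The $u_j$ are sections of $L^{-1}$ with $fu_1+gu_2=1$. Differentiating this identity gives $\db u_1=-g\omega$ and $\db u_2=f\omega$, and hence $\db\omega=0$. Put
\[
\beta_1=u_1\db\chi,\qquad\beta_2=u_2\db\chi,\qquad\beta_0=\omega\wedge\db\chi.
\]
These forms are smooth on $X$ and supported in $\{\rho\le|s|_h\le2\rho\}$. They satisfy
\begin{equation}\label{eq:koszul}
f\beta_1+g\beta_2=\db\chi,\qquad\db\beta_1=-g\beta_0,\qquad\db\beta_2=f\beta_0,\qquad\db\beta_0=0.
\end{equation}
On their support we have $|u_j|_h\le\rho^{-1}$, $|\db u_j(\bar\xi)|_h\lesssim\rho^{-2}|\nabla_\xi s|_h$ and $|\db\chi(\bar\xi)|\lesssim\rho^{-1}|\nabla_\xi s|_h$. Therefore, by \eqref{eq:tubemetric},
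\begin{equation}\label{eq:beta}
|\beta_j|_{\Theta,h'}\lesssim1\ \ (j=0,1,2),\qquad|\beta_1|_{\Omega,h}+|\beta_2|_{\Omega,h}\le\frac{\poly}{\rho^2},\qquad|\beta_0|_{\Omega,h}\le\frac{\poly}{\rho^4}.
\end{equation}

\paragraph{Step 3. Extending a function from $Y$ to $X$.}
Lemma \ref{lem:tube} provides a retraction $\pi:T\to Y$. Its fibers $T_p$ are complex surfaces with holomorphic coordinates $w=(w_1,w_2)$ and Lebesgue measure $dV$. Let $v$ be a smooth real function on $Y$, and put $\cE=\int_Y|dv|_\Omega^2\,\Omega$. We claim that there are a smooth real function $U$ on $X$ and a function $E\ge0$ on $Y$ such that
\begin{gather}
\int_X|dU|_\Theta^2\,\Theta^3+\int_YE\,\Omega\lesssim\cE,\label{eq:ext1}\\
|v(p)-t|^2\lesssim\int_{T_p}|U-t|^2\,dV+E(p)\qquad\text{for all }p\in Y,\ t\in\R.\label{eq:ext2}
\end{gather}

In this step $\|\cdot\|_2$ is the $L^2$ norm for $(\Theta,h')$. Put $\tilde v=v\circ\pi$. By Lemma \ref{lem:tube}, $\int_T|d\tilde v|^2_\Theta\,\Theta^3\lesssim\cE$. Apply Lemma \ref{lem:kodaira} to the $L^{-2}$-valued $(0,2)$-form $\tilde v\beta_0$. This is the point where dimension three is needed. We get
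\[
\tilde v\beta_0=\db b+e_0,\qquad\|e_0\|_2^2\le\|\db\tilde v\wedge\beta_0\|_2^2\lesssim\cE.
\]
By \eqref{eq:koszul},
\[
\db(\tilde v\beta_1+gb)=\db\tilde v\wedge\beta_1-ge_0,\qquad\db(\tilde v\beta_2-fb)=\db\tilde v\wedge\beta_2+fe_0.
\]
Both right sides have squared norm $O(\cE)$. A second application of Lemma \ref{lem:kodaira} gives
\[
\tilde v\beta_1+gb=\db a_1+e_1,\qquad\tilde v\beta_2-fb=\db a_2+e_2,\qquad\|e_1\|_2^2+\|e_2\|_2^2\lesssim\cE.
\]
Define the function $U_0=\chi\tilde v-fa_1-ga_2$. By \eqref{eq:koszul}, $\db U_0=\chi\db\tilde v+fe_1+ge_2$. On a compact K\"ahler manifold $\|\partial U_0\|_2=\|\db U_0\|_2$. So \eqref{eq:ext1} holds with
\[
U=\operatorname{Re}U_0,\qquad E(p)=\int_{T_p}\sum_{j=0}^2|e_j|^2_{\Theta,h'}\,dV.
\]

To prove \eqref{eq:ext2}, restrict all forms to the ball $\{|w|<1/2\}$ in $T_p$. Use the frame of Lemma \ref{lem:tube}, in which $s=w$; its $h'$-norm is of order one. On this ball $\chi=1$ and all $\beta_j$ vanish, so
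\[
v(p)-U_0=w_1a_1+w_2a_2,\quad\db a_1=w_2b-e_1,\quad\db a_2=-w_1b-e_2,\quad\db b=-e_0.
\]
Write $b=b_1d\bar w_1+b_2d\bar w_2$ and $\db_j=\partial/\partial\bar w_j$. Fix a real $k\in C_c^\infty([0,1/4))$ with $\int k''(|w|^2)\,dV=1$. This is possible because the integral is a positive multiple of $k(0)$. Two integrations by parts give
\begin{align*}
\int(v(p)-U_0)\,k''(|w|^2)\,dV&=-\int(\db_1a_1+\db_2a_2)\,k'(|w|^2)\,dV\\
&=-\int(w_2b_1-w_1b_2)\,k'(|w|^2)\,dV+O\big(\sqrt{E(p)}\big)\\
&=\int(\db_2b_1-\db_1b_2)\,k(|w|^2)\,dV+O\big(\sqrt{E(p)}\big)=O\big(\sqrt{E(p)}\big).
\end{align*}
Taking real parts proves \eqref{eq:ext2}.

\paragraph{Step 4. A Poincar\'e inequality on $Y$.}
Use the coordinates $\zeta_l=\exp((t_l+i\vartheta_l)/n)$, so that $\vartheta=n\theta$ on $\TT=\{t=0\}$. Then $\Omega=\sum_l\mu(t_l)\,dt_l\wedge d\vartheta_l$, where
\[
2\mu(t)=a^2\operatorname{sech}^2(at)+n^{-2}\operatorname{sech}^2(t/n),\qquad a=2-1/n.
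\]
In particular $\mu\asymp1$ on $[-4,4]$, and $\int(1+|t|)\mu(t)\,dt\lesssim1$.

Among the points of $\Gamma$ with $\sigma_2(Ds)\ge n/R$, choose a maximal family $\{\vartheta^j\}$ that is $R$-separated in the $\ell^\infty$-distance of the variable $\vartheta$. As a holomorphic function of $\vartheta-it$, the map $s$ has bounded second derivatives for $|t|_\infty\le1$. Its Jacobian at $\vartheta^j$ has $\sigma_2\ge1/R$. By the implicit function theorem, $Y$ contains a graph of slope at most $1$ over a disc of radius $c/R$ in its tangent line at $\vartheta^j$. Since $s$ is real on $\TT$, the graph over the real diameter lies in $\Gamma$. Let $\Delta_j\subset Y$ be the graph over the disc of half the radius. The $\Delta_j$ are disjoint and have area of order $R^{-2}$. We claim that
\begin{equation}\label{eq:poincare}
\int_Yv^2\,\Omega\le K\Big(\int_Y|dv|^2_\Omega\,\Omega+\sum_j\int_{\Delta_j}v^2\,\Omega\Big),\qquad K=CR^7\Lambda^5,
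\end{equation}
for every real Lipschitz function $v$ on $Y$. By density we may take $v$ smooth. Let $U$, $E$ and $\cE$ be as in Step 3.

For $l=0,\dots,3$ let $Q_j^l=\{|t|_\infty\le1+l,\ |\vartheta-\vartheta^j|_\infty\le2R+l\}$. The boxes $Q_j^0$ cover $\{|t|_\infty\le1\}$, the boxes $Q_j^3$ have bounded overlap, and $\pi^{-1}(\Delta_j)\subset Q_j^0$. Let $c_j$ be the mean of $U$ over $Q_j^3$, and put $\cE_j=\int_{Q_j^3}|dU|_\Theta^2\,\Theta^3$. Then $\sum_j\cE_j\lesssim\cE$. Since $\Omega\le\Lambda\Theta$,
\begin{equation}\label{eq:energy}
i\partial U\wedge\db U\wedge\Theta^{2-l}\wedge\Omega^l\lesssim\Lambda^l|dU|^2_\Theta\,\Theta^3\qquad(l=0,1,2).
\end{equation}
Put $J_l=\int_{Q_j^l}(U-c_j)^2\,\Theta^{3-l}\wedge\Omega^l$. The Poincar\'e inequality for a box and \eqref{eq:energy} give $J_3\lesssim R^2\Lambda^2\cE_j$. For $l\le2$, apply \eqref{eq:trace} with $P=\Theta^{2-l}\wedge\Omega^l$. Take $G$ to be $U-c_j$ times a cutoff that equals $1$ on $Q_j^l$, vanishes outside $Q_j^{l+1}$ and has bounded $\Omega$-gradient. This gives $J_l\lesssim\Lambda J_{l+1}+\Lambda^{l+1}\cE_j$. Hence $J_0\lesssim R^2\Lambda^5\cE_j$.

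Now integrate \eqref{eq:ext2} over $\Delta_j$, with the constant $c_j$, and use Lemma \ref{lem:tube}(b). Summing over $j$ yields
\begin{equation}\label{eq:cj}
R^{-2}\sum_jc_j^2\lesssim\sum_j\int_{\Delta_j}v^2\,\Omega+R^2\Lambda^5\cE.
\end{equation}

For a function of one real variable, the Cauchy--Schwarz inequality and the bounds on $\mu$ give $\int_\R G^2\mu\lesssim\int_{-1}^1G^2\mu+\int_\R(G')^2$. Apply this in $t_1$, $t_2$ and $t_3$ in turn. With \eqref{eq:energy} and the bound on $J_3$, we get
\[
\int_XU^2\,\Omega^3\lesssim\int_{|t|_\infty\le1}U^2\,\Omega^3+\Lambda^2\cE\lesssim R^3\sum_jc_j^2+R^2\Lambda^2\cE.
\]
Finally, \eqref{eq:ext2} with the constant $0$ and three applications of \eqref{eq:trace} give
\[
\int_Yv^2\,\Omega\lesssim\int_XU^2\,\Theta^3+\cE\lesssim\int_XU^2\,\Omega^3+\Lambda^3\cE.
\]
The last two displays and \eqref{eq:cj} prove \eqref{eq:poincare}.

\paragraph{Step 5. Division.}
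We claim that every holomorphic section $q$ of $L$ satisfies
\begin{equation}\label{eq:division}
\min_{a,b\in\C}\|q-af-bg\|\le\poly\cdot\max_Y|q|_h.
\end{equation}
By the derivative bounds in the setting, $\|q\|$ and the $L^2(\Omega,h)$ norm of $q$ agree up to a factor $\poly$. So we may assume that $q$ has $L^2$ norm $1$ and is orthogonal to $f$ and $g$. We must show that $\max_Y|q|_h\ge1/\poly$.

The $L^{-1}$-valued form $\Psi=\bar qe^{-\phi}\Omega^3$ satisfies $\int q\Psi=1$ and $\int f\Psi=\int g\Psi=0$. Hodge theory for a fixed metric on $X$ gives $(3,2)$-forms with $\db A_1=f\Psi$ and $\db A_2=g\Psi$. Their derivatives of any fixed order are bounded by $\poly$. The $L$-valued form $gA_1-fA_2$ is $\db$-closed. By Lemma \ref{lem:kodaira} for $(\Omega,h)$, it equals $\db A_0$, where $A_0=\db^*\Box^{-1}(gA_1-fA_2)$. The operator $\Box^{-1}$ has $L^2$ norm at most $1$. In the charts, the ellipticity constant of $\Box$ and the derivatives of its coefficients are polynomially bounded. Interior elliptic estimates therefore give $\sup_X|A_0|_{\Omega,h}\le\poly$.

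Now use the forms of Step 2, and in this step only let $\rho\to0$. The $A_j$ do not depend on $\rho$. Off $Y$ we have $\Psi=u_1\db A_1+u_2\db A_2$. Applying Stokes' theorem twice,
\begin{align*}
\int(1-\chi)q\Psi&=\int q\,(\beta_1\wedge A_1+\beta_2\wedge A_2)+\int(1-\chi)q\,\omega\wedge(gA_1-fA_2)\\
&=\int q\,(\beta_1\wedge A_1+\beta_2\wedge A_2+\beta_0\wedge A_0).
\end{align*}
The $\Omega$-volume of $T$ is at most $\poly\cdot\rho^4$. By \eqref{eq:beta}, the right side has modulus at most $\poly\cdot\sup_T|q|_h$. The left side tends to $1$, and $T$ shrinks to $Y$. This proves \eqref{eq:division}.

\paragraph{Step 6. Propagation of smallness.}
Subtracting $af+bg$ from $\hat z$ changes neither side of \eqref{eq:dark}. So we may assume that $q=\hat z$ satisfies $\|q\|=d(\vz)=1$. Let $\eta\in(0,1]$ be any upper bound for $|q|$ on $\Gamma$. We must show that $\eta\ge1/\kappa$.

On each full graph in Step 4, $q$ is holomorphic and $O(1)$, and $|q|\le\eta$ on the real diameter. The two-constants theorem gives
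\[
\log|q|_h^2\le\ell_0:=c\log\eta+C\quad\text{on every }\Delta_j.
\]
For $\ell\in\R$ put $v_\ell=(\log|q|_h^2-\ell)_+$ on $Y$, and let $\Phi(\ell)=\int_Yv_\ell^2\,\Omega$. The function $v_\ell$ is Lipschitz. Away from the zeros of $q$ we have $i\partial\db\log|q|_h^2=-\Omega$. Integration by parts gives $\int_Yi\partial v_\ell\wedge\db v_\ell=\int_Yv_\ell\,\Omega$. For $\ell\ge\ell_0$ the function $v_\ell$ vanishes on every $\Delta_j$, so \eqref{eq:poincare} gives
\[
\Phi(\ell)\le CK\int_Yv_\ell\,\Omega=-\tfrac12CK\,\Phi'(\ell).
\]
The inequality and Cauchy--Schwarz give $\Phi(\ell_0)\lesssim K^2n^3$. Integrating in $\ell$, we obtain
\[
\Phi(\ell)\lesssim K^2n^3e^{-c(\ell-\ell_0)/K}\qquad(\ell\ge\ell_0).
\]

On the other hand, \eqref{eq:division} gives a point of $Y$ where $|q|_h\ge1/\poly$. By \eqref{eq:trans} and the derivative bounds, such a bound holds on a piece of $Y$ of area at least $1/\poly$. Hence $\Phi(-C\Lambda)\ge e^{-C\Lambda}$. Comparing the two estimates gives $-\ell_0\lesssim K(\Lambda+\log K)$. Therefore $\log(1/\eta)\lesssim R^7\log^6(Rn/\gamma)$. \qed

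\subsection{Noisy data}
\begin{corollary}\label{cor:noise}
Let $\vx$ be regular and $R$-dark, let $1\le\alpha<2$, and assume \eqref{eq:cond} with a sufficiently large exponent. Replace $I$ in \eqref{eq:loss} by a real function $\tilde I$ with $|\tilde I-I|\le\eta\epsilon^2$, where $\eta\le H^{-C(\alpha)}$. Then every critical point of the new loss with positive semidefinite Hessian lies within $H^C\sqrt\eta$ of $\cS$.
\end{corollary}
\begin{proof}
Let $W$ now denote the new weights, and keep $r=|\hat z|^2-I$ and $F=\int r^2dW$. The weights change by a factor of at most $4$, so (P1)--(P4) persist up to absolute constants, which we absorb by enlarging $H$. At a critical point, $\int|\hat z|^4dW\le\int\tilde I^2dW\lesssim1$. The proof of Lemma \ref{lem:R1} therefore still excludes $\cR_1$.

We have $\int|\tilde I-I|\,dW\le4\eta$. So the formulas \eqref{eq:deriv}, in the directions used above, and the identity for $F$ in \eqref{eq:radial} hold up to errors $H^C\eta$. For $\eta\le H^{-C(\alpha)}$ these errors are much smaller than $\delta_0^2$, and the proof of Lemma \ref{lem:R2} excludes $\cR_2$. In $\cR_3$, the inequality \eqref{eq:close} acquires the extra term $H^C\eta$. Hence $\|r\|\le H^C\sqrt\eta$, and the claim follows from \eqref{eq:B} and \eqref{eq:delta}.
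\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $0\le\alpha<1$. Choose $\vx^0$ with support exactly $\{-n+1,\dots,n-1\}^3$, such that its intensity $I_0$ has a zero and $\vx^0$ is regular as an object of that size. Such objects exist by Lemma \ref{lem:regular}, since having a nondegenerate zero is an open and nonempty condition. Let $\vz^0$ be the shift of $\vx^0$ by one entry. It has intensity $I_0$, and its support shows that it is not a multiple of $\vx^0$ or of its twin.

By unique factorization of Laurent polynomials, the solutions $\vz\in\C^N$ of $|\hat z|^2=I_0$ form finitely many circles. Let $\mathcal N$ be a compact neighborhood of the circle through $\vz^0$ that meets none of the others. The function
\[
F_0(\vz)=(2\pi)^{-3}\int_{\TT}I_0^{-\alpha}\big(|\hat z|^2-I_0\big)^2\,d\theta
\]
vanishes at $\vz^0$ and is positive on $\partial\mathcal N$.

The zeros of $\hat x^0$ on $\TT$ are nondegenerate. So every $\vx$ near $\vx^0$ has $\Gamma\neq\emptyset$, and the volume of $\{I\le t\}$ is $O(t)$ uniformly in $\vx$. By the grid comparison in the proof of Lemma \ref{lem:basic}, $W\{I\le t\}=O((t+\epsilon)^{1-\alpha})$. Hence $F\to F_0$ uniformly on $\mathcal N$ as $\vx\to\vx^0$ and $\epsilon\to0$. For $\vx$ near $\vx^0$ and small $\epsilon$, the loss $F$ therefore has a local minimizer inside $\mathcal N$, while $\mathcal N\cap\cS=\emptyset$.

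For the second statement, take $\vx^0$ with the same support and with one entry so large that $I_0>0$ everywhere. Then $F\to F_0$ for every $\alpha\ge0$, and the same argument applies. \qed

\section{Appendix: Preliminaries and supporting lemmas}

\begin{lemma}[Bochner--Kodaira--Nakano, {\cite[Chapter VII]{Demailly}}]\label{lem:kodaira}
Let $L$ be a Hermitian holomorphic line bundle with positive curvature on a compact complex threefold. Use its curvature as the K\"ahler form. Then $\Box=\db\db^*+\db^*\db\ge1$ on $L^{-k}$-valued $(0,j)$-forms for $k\ge1$ and $j\le2$, and on $L$-valued $(3,2)$-forms. Consequently every such smooth form $\xi$ can be written as $\xi=\db a+e$, with $a=\db^*\Box^{-1}\xi$ smooth and $\|e\|_2\le\|\db\xi\|_2$.
\end{lemma}
\begin{proof}
The curvature term in the Bochner--Kodaira--Nakano identity is multiplication by $k(3-j)$ in the first case and by $2$ in the second. The form $e=\db^*\db\Box^{-1}\xi$ has $\db^*e=0$ and $\db e=\db\xi$. Hence $\|e\|_2^2\le\langle\Box e,e\rangle=\|\db\xi\|_2^2$.
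\end{proof}

\begin{lemma}\label{lem:tube}
In the notation of Section \ref{sec:dark}, let $\rho\le(n/\gamma)^{-C_0}$. There is a smooth retraction $\pi:T\to Y$ whose fibers $T_p$ are complex surfaces of $\Omega$-diameter at most $\poly\cdot\rho$. The $\Omega$-volume of $T$ is at most $\poly\cdot\rho^4$. Moreover:
\begin{enumerate}
\item[(a)] On $T_p$ there is a holomorphic frame of $L$ with $h$-norm in $[\rho/2,2\rho]$. The components $w$ of $s$ in this frame are holomorphic coordinates on $T_p$, their range contains $\{|w|<1/2\}$, and $\Theta|_{T_p}\asymp|dw|^2$.
\item[(b)] We have $|d\pi(\xi)|_\Omega\lesssim|\xi|_\Theta$, and $\int_TG\,\Theta^3\asymp\int_Y\big(\int_{T_p}G\,dV\big)\Omega$ for every $G\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\in X$, the product of the three inverse stereographic projections centered at $p$ maps the tangent space at $p$ holomorphically into $X$. This map depends smoothly on $p$, and its differential at $0$ is the identity. For $p\in Y$, restrict it to the $\Omega$-orthogonal complement of the tangent line of $Y$. We obtain a map from the normal bundle of $Y$ to $X$ that is holomorphic on each fiber.

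By \eqref{eq:trans}, in a ball of radius $1/\poly$ about any of its points, $Y$ is a single graph with polynomially bounded derivatives. By the inverse function theorem, our map is therefore a diffeomorphism on normal vectors of length at most $1/\poly$. It and its inverse have first and second derivatives bounded by $\poly$. Again by \eqref{eq:trans}, every point of $T$ is within $\poly\cdot\rho$ of $Y$. So $T$ lies in the image if $C_0$ is large. This defines $\pi$ and gives the diameter and volume bounds.

At points of $Y$, $d\pi$ is the orthogonal projection onto the kernel of $\nabla s$. Hence
\[
|d\pi(\xi)|_\Omega\le|\xi|_\Omega\le|d\pi(\xi)|_\Omega+\poly\cdot|\nabla_\xi s|_h.
\]
On $T$ these inequalities hold up to an error $\poly\cdot\rho|\xi|_\Omega$. With \eqref{eq:tubemetric} this gives
\begin{equation}\label{eq:product}
|\xi|_\Theta^2\asymp|d\pi(\xi)|^2_\Omega+\rho^{-2}|\nabla_\xi s|_h^2\quad\text{on }T.
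\end{equation}
Take the standard frame of a polydisc containing $p$, scaled to have $h$-norm $\rho$ at $p$. Its norm on $T_p$ is $\rho(1+O(\poly\cdot\rho))$. The inverse function theorem on the fiber shows that $w$ is a coordinate system with the stated range. For $\xi$ tangent to $T_p$ we have $|\xi|_\Omega\le\poly\cdot|\nabla_\xi s|_h$. The connection term in $\nabla_\xi s$ is at most $\poly\cdot\rho|\xi|_\Omega$, and so it is negligible. Thus $\rho^{-1}|\nabla_\xi s|_h\asymp|dw(\xi)|$, which proves (a). Part (b) follows from (a), \eqref{eq:product} and the coarea formula.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\vx$ be regular with $\Gamma\ne\emptyset$, and let $1\le\alpha<2$. Then (P1)--(P4) hold for every $H\ge(n/\gamma)^{C(\alpha)}$.
\end{lemma}
\begin{proof}
On $\TT$ we have $|s|+\sigma_2(Ds)\ge1/\poly$, and the second derivatives of $s$ are $O(n^2)$. So on each ball of radius $1/\poly$, either $|s|\ge1/\poly$, or $s$ and one linear coordinate form a chart that is bi-Lipschitz with constant $\poly$. This gives (P1). It also shows that $\{I\le t\}$ has volume at most $\poly\cdot t$.

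By Bernstein's inequality, $\sqrt{I+\epsilon}$ is $\sqrt3\,n$-Lipschitz. Since $M\ge40n/\sqrt\epsilon$, it varies by a factor of at most $2$ on each cell of $\mathcal G$. Grid averages of its powers are therefore comparable to integrals. In particular,
\[
\int I^{\alpha/2}\,dW\lesssim\int_{\TT}I^{-\alpha/2}\,d\theta\le\frac{\poly}{2-\alpha}.
\]
The rest of (P2) follows from $I\le1$. Property (P3) follows from $(I+\epsilon)^{-\alpha}\ge1/4$, Parseval's identity on $\mathcal G$ and Bernstein's inequality.

For (P4), note that the cells have diameter at most $t/2$. So the $W$-measure of the ball is at least a constant times the integral of $(I+\epsilon)^{-\alpha}$ over the concentric ball of radius $t/2$. In the chart above, this integral is at least
\[
\frac t{\poly}\int_0^{t^2/\poly}(u+\epsilon)^{-\alpha}\,du\ge\frac{\lambda t^3}{\poly},
\]
because the integrand is decreasing.
\end{proof}

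In the last two proofs the Gaussian object is not rescaled. Then $f$ and $g$ are independent standard Gaussian vectors in the space of real trigonometric polynomials of degree $n$, with the normalized $L^2$ inner product.

\begin{lemma}\label{lem:regular}
Almost every $\vx\in\C^N$ and almost every $\vx\in\R^N$ is regular. A Gaussian object has $\gamma\ge n^{-C}$ with probability at least $1-Cn^{-2}$.
\end{lemma}
\begin{proof}
Work on the event $\|\vx\|_2\le N$, which fails with probability at most $2/N$. On it, $G_\iota=|s_\iota|+\sigma_2(Ds_\iota)$ is $n^C$-Lipschitz on the unit polydisc, and $\|Ds_\iota\|\le n^C$. Let $0<t\le1/2$. If a $2\times3$ matrix has $\sigma_2\le t$, then one of its rows is within $2t$ of the span of the other. So the matrices of norm at most $n^C$ with $\sigma_2\le t$ have volume at most $n^Ct^2$ in the real case and $n^Ct^4$ in the complex case.

On the torus, $G_\iota$ agrees with $|s|+\sigma_2(Ds)$ up to a factor $Cn$. At a fixed point, $(s,Ds)\in\R^8$ has bounded density. Hence $G_\iota\le2t$ there with probability at most $n^Ct^4$. A net with $n^Ct^{-3}$ points shows that $G_\iota\ge t$ on the torus, outside an event of probability $n^Ct$. Then $G_\iota\ge t/2$ wherever $1-|\zeta_l|\le\nu:=tn^{-C}$ for all $l$.

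Now let $\zeta^0$ be a point of the polydisc with, say, $1-|\zeta_1^0|\ge\nu$. In the chart, the real trigonometric polynomials are the polynomials fixed by $p\mapsto p^\dagger(\zeta)=(\zeta_1\zeta_2\zeta_3)^{2n}\overline{p(1/\bar\zeta)}$. Take $p=(1-\overline{\zeta^0_1}\zeta_1)^2\ell(\zeta)$ with $\ell$ affine. Then $p^\dagger$ vanishes to second order at $\zeta^0$. So $p+p^\dagger$ realizes any prescribed value and gradient of unit size at $\zeta^0$, with norm $O(\nu^{-3})$. It follows that $(s_\iota,Ds_\iota)(\zeta^0)\in\C^8$ has density $O(\nu^{-48})$. Thus $G_\iota(\zeta^0)\le2u$ with probability at most $n^C\nu^{-48}u^8$. Take $u=t^{25}$ and a net with $n^Cu^{-6}$ points. Altogether,
\[
\mathbb P\big(\|\vx\|_2\le N,\ \gamma<t^{25}n^{-C}\big)\le n^Ct.
\]
Choosing $t=n^{-C'}$ gives the quantitative statement. Letting $t\to0$ and using scale invariance shows that almost every complex object is regular.

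For real objects, $f$ and $g$ range independently over the even and the odd real polynomials. Allow complex coefficients for the moment. At a point of $X$ that is not fixed by $\zeta\mapsto1/\zeta$, some even section and some odd section are nonzero, because $L$ separates points. At the eight fixed points a generic even section is nonzero. By Sard's theorem, a generic pair $(f,g)$ vanishes transversally on $X$. Since $X$ is projective, the remaining pairs form a proper algebraic subset. Its real points have measure zero.
\end{proof}

\begin{lemma}\label{lem:dense}
For $n\ge C$, a Gaussian object is $R$-dark with $R=C\log^2n$, with probability at least $1-2n^{-2}$.
\end{lemma}
\begin{proof}
Put $\tilde s=s/\sqrt N$. Its two components are independent, with covariance $\prod_{l=1}^3\mathcal D(\theta_l-\theta'_l)$, where $\mathcal D(t)=(2n+1)^{-1}\sum_{|k|\le n}e^{ikt}$. Bernstein's inequality and a union bound give $\|\tilde s\|\le A:=C\sqrt{\log n}$ with probability at least $1-n^{-2}$.

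Call $\theta$ good if $|\tilde s(\theta)|\le c/A$ and $\sigma_2(D\tilde s(\theta))\ge n$. The value and the Jacobian at $\theta$ are independent, and the Jacobian has independent entries of variance $n(n+1)/3$. So each point is good with probability at least $c'/\log n$.

Consider the points $\theta+\frac{2\pi j}{2n+1}(1,1,1)$ for $0\le j\le C\log^2n$. The values and Jacobians at distinct points of this family are independent. Indeed, each cross-covariance involves at most two derivatives, so one of its three factors is an undifferentiated $\mathcal D$ evaluated at one of its zeros. Hence the family contains a good point with probability at least $1-n^{-6}$. Take a union bound over the $N$ points $\theta$ of the uniform grid. With probability at least $1-n^{-2}$, every point of $\TT$ is within $C\log^2n/n$ of a good point.

When $\|\tilde s\|\le A$, the second derivatives of $\tilde s$ are $O(n^2A)$. If $c$ is small, the implicit function theorem gives a zero within $1/n$ of each good point, at which $\sigma_2(D\tilde s)\ge n/2$. After rescaling to $\max I=1$, this singular value is at least $n/(2A)\ge n/R$.
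\end{proof}

\end{document}
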